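\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Dihedral angles of infinite Delaunay tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions on the edges of an infinite cell decomposition of the plane are the dihedral angles of the Delaunay tessellation of a discrete set, and we show that the angles determine the set up to similarity. No bound on angles or degrees is assumed.

We also settle Rivin's conjecture on realizations in simply connected domains. Its existence part is false in general. It is true when the dual graph, metrized by the exterior angles, is complete, and the uniqueness part then holds exactly for round domains.
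\end{abstract}

\maketitle

\section*{Introduction}

Rivin \cite{R94,R96} proved that a convex ideal polyhedron in $\mathbf H^3$ is determined by its dihedral angles, and found which angles occur. The exterior angles must add up to $2\pi$ around each vertex, and to more than $2\pi$ along every other cycle of the dual graph. In \cite{R03} he extended this to Delaunay triangulations of singular Euclidean surfaces, including infinite ones. For an infinite triangulation of the plane, his theorem produces a flat surface which is only known to be immersed, and which need not be unique. He asked when the surface is the Euclidean plane. He also conjectured that a realization on one simply connected domain can be moved to any other, uniquely up to the M\"obius transformations preserving that domain.

For circle packings, He and Schramm \cite{HS} found the type criterion and proved existence in arbitrary domains. He \cite{He} treated disk patterns with non-obtuse overlaps. For Delaunay tessellations the closest results are the following.
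\begin{itemize}
\item B\"ucking \cite{Bu} proved uniqueness in the unit disk. She proved it in the plane when the exterior angles are bounded away from $0$.
\item Under the same bound, Ge, Yu and Zhou \cite{GYZ} proved that an embedded realization exists (see also \cite{GHYZ}). They decided its type when, in addition, the faces have bounded degree and Rivin's inequalities hold with a uniform gap. They also showed that the type is not a function of the combinatorics alone.
\end{itemize}
The bound on the angles is a real restriction; it fails almost surely for a Poisson point process. For the companion problem, where the intrinsic metric of the polyhedron is given in place of its angles, see \cite{LLR,LLRZ}.

Here these hypotheses are removed. Let $X$ be the dual graph, with the exterior angles as edge lengths. Theorem \ref{main} says that the data come from a discrete subset of the plane \emph{if and only if} three conditions hold:
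\begin{itemize}
\item Rivin's condition on cycles.
\item Every doubly infinite simple path in $X$ is longer than $\pi$, and at most two essentially different rays have finite length.
\item $X$ is parabolic at unit scale, in the sense of Condition \ref{parab}.
\end{itemize}
The set is then unique up to similarity. Theorem \ref{domains} proves the existence part of Rivin's conjecture when $X$ is complete. Without completeness the conjecture fails (Example \ref{ex1}), and Rivin's condition does not even guarantee an embedded Delaunay realization (Example \ref{ex2}).

Section \ref{back} contains definitions and geometric estimates. The new conditions are stated, and shown to be necessary, in section \ref{nec}. Section \ref{finite} solves a finite boundary value problem, from which sufficiency is deduced in section \ref{suff}. Uniqueness is proved in section \ref{uniq}, and section \ref{dom} treats the conjecture.

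\section{Background}\label{back}

\subsection{Realizations}
Let $T$ be a locally finite decomposition of the oriented plane into polygons, in which two closed cells meet in a cell or not at all. Let $\Delta:E(T)\to(0,\pi)$ and $\theta=\pi-\Delta$. (In a Delaunay triangulation of a discrete set, erasing the edges with $\Delta=\pi$ leaves such a pair.)

The vertices of $T$ are called \emph{sites}. Let $X$ be the $1$-skeleton of the Poincar\'e dual, the edge dual to $e$ having length $\theta(e)$. Its vertices, the faces of $T$, are called \emph{nodes}. A site $v$ has a dual cell $v^*$, and is a \emph{site of} $x\in X$ if $x\in\partial v^*$. The sites of a subset of $X$ are those of its points. Cycles and rays are always simple. We call $X$ \emph{complete} if no ray has finite length. By K\"onig's lemma, bounded sets then contain finitely many nodes.

\begin{definition}
A \emph{realization} is an injective map of the sites to $\C$ with two properties. The sites of each face $f$ lie counterclockwise on the boundary of an open disk $D_f$ containing no site. If $e$ separates $f$ from $g$, then $\varphi(f,e)+\varphi(g,e)=\Delta(e)$, where $2\varphi(f,e)$ is the angular measure of the arc of $\partial D_f$ cut off by $e$.
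\end{definition}

The interior of that arc lies in $D_g$. So the faces, drawn with straight edges, are Delaunay cells and form an embedded copy of $T$. Their union is a simply connected domain, the \emph{support}. The realization is \emph{discrete} if the sites have no accumulation point in $\C$; then $T$ is their whole Delaunay tessellation. M\"obius transformations with pole outside the closed disks preserve realizations.

The circles through the ends of $e$ interpolate between $D_f$ and $D_g$. This gives an empty disk $D_x$, with center $c_x$ and radius $r_x$, for every $x\in X$. As $x$ goes around $\partial v^*$, the center traces the boundary of the Voronoi cell of $v$, and its direction from $v$ turns at unit speed.

Move along the dual of $e$, with arc length $t$. The \emph{leading arc} is the arc of $\partial D_x$ which joins the ends of $e$ and lies ahead. If $2a$ is its angular measure, then
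\begin{equation}\label{ode}
da=dt,\qquad r\sin a=|e|/2,\qquad d\log r=-\cot a\,dt,\qquad |dc|=\frac{r\,dt}{\sin a}.
\end{equation}
The segments from $c_x$ to the ends of $e$ sweep out a \emph{kite}, with area element $r^2dt$. Different kites have disjoint interiors.

Rivin's theorem \cite{R96}, applied to large finite sets of sites, shows that the following is necessary for a realization. \emph{We assume it from now on.}

\begin{condition}\label{rivin}
Each $\partial v^*$ has length $2\pi$, and all other cycles in $X$ are longer.
\end{condition}

\subsection{Fillings}
Let $N$ be a closed topological disk made of finitely many cells $v^*$, $v\in W$, where $|W|\ge2$. Let $Y$ be the union of its closed edges not contained in $\partial N$. Let $\Omega$ be a bounded smooth Jordan domain.

\begin{definition}
A \emph{filling} of $\Omega$ by $N$ is an injection $W\to\Omega$ with disks $D_x$, $x\in X\cap N$, as follows. For $x\in\partial v^*$, $D_x$ is maximal among open disks in $\Omega\setminus W$ with $v$ on the boundary. The direction from $v$ to $c_x$ turns counterclockwise at unit speed as $x$ goes around $\partial v^*$. For $x\in\partial N$, $D_x$ touches $\partial\Omega$.
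\end{definition}

In a filling, only elements of $W$ count as sites.

\begin{lemma}\label{own}
In a filling, $D_x$ touches $\partial\Omega$ only if $x\in\partial N$, and the only sites on $\partial D_x$ are those of $x$. An arc of $\partial D_x$ between consecutive sites which misses $\partial\Omega$ is the leading arc of an edge of $Y$ at $x$.
\end{lemma}

\begin{proof}
If $x\notin\partial N$, the disks of nearby points cover $\partial D_x$ except for the sites of $x$, and all is clear. It follows that
$$O=\{c:\dist(c,W)<\dist(c,\C\setminus\Omega)\}$$
is connected. Now let $x\in\partial N$. The radii of $D_x$ ending on $\partial\Omega$ miss $O$, so the contact points do not separate the sites on $\partial D_x$. Two consecutive sites $v,w$ with no contact point between them lie on a pencil of empty disks which starts at $D_x$ and moves off $\partial\Omega$. If $v$ is a site of $x$, this pencil comes from an edge of $Y$ at $x$. So $w$ is a site of $x$ too.
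\end{proof}

\subsection{Two lemmas on empty disks}

\begin{lemma}\label{lune}
Follow a simple path in a realization, or in the graph $Y$ of a filling.
\begin{enumerate}
\item[(a)] At each node the leading arc is replaced by a proper subarc. Thus $a-t$ is constant on edges and drops at nodes.
\item[(b)] The sites met within further length $\eta<\pi$ after $x$ lie in the closed lune of angle $\eta$ erected on the leading arc, outside $D_x$.
\item[(c)] If the path has length at most $1$, the diameter of its sites is at most an absolute constant times that of the sites of one of its points.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), let $\eta$ be the remaining length. The lune shrinks along edges. It is also the part of the exterior of $D_x$ where the leading arc has harmonic measure at least $1-\eta/\pi$, so it shrinks at nodes. For (c), start at a point of largest radius. By \eqref{ode}, $a\le\pi/2$ in each direction from it. Now use (b) and $\pi/2+1<\pi$.
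\end{proof}

\begin{lemma}\label{Z}
In a realization or a filling, $Z(z)=\{x:z\in D_x\}$ has length at most $2\pi$. It is connected for fillings, for discrete realizations, and for all realizations if $X$ is complete.
\end{lemma}

\begin{proof}
Let $A$ be the closure of the set of sites, together with $\C\setminus\Omega$ for a filling. Let $Q=\{c:|c-z|<\dist(c,A)\}$, the open convex Voronoi cell that $z$ would have if added to $A$. Then $x\in Z(z)$ exactly when $c_x\in Q$.

If $v$ is a site of such an $x$, the segment $[v,c_x]$ meets $\partial Q$ at a point $y$ of the bisector of $v$ and $z$. Reflection in this bisector takes the direction of $y-v$ to that of $y-z$. Different pairs $(v,x)$ give different points of $\partial Q$, hence different directions from $z$. This bounds the length.

Radial projection from the nearest site to the boundary of its Voronoi cell is continuous and preserves $Q$. For a discrete realization it maps $Q$ onto $Z(z)$. For a filling it maps $Q\cap O$ onto $Z(z)$. A point outside $Q\cup O$ stays outside as it moves straight to a nearest point of $\C\setminus\Omega$. So the complement of $Q\cup O$ in the sphere is connected, and $Q\cap O$ is connected by Mayer--Vietoris.

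If $X$ is complete, a component of $Z(z)$ has finitely many nodes. The power $|z-c_x|^2-r_x^2$ is affine in $c_x$ on each edge, so its minimum on the component is attained at a node $f$. Then $z$ lies beyond no edge of $f$, so it lies in the polygon $f$. If two faces contain $z$, the dual edge joining them lies in $Z(z)$. Hence there is only one component.
\end{proof}

We shall often use the following remark: the disks of radius at least $\varepsilon$ which meet a given bounded set all contain a point of one finite net. If $X$ is complete, it follows that only finitely many $D_f$ are of this kind. In particular, every boundary point of the support is then an accumulation point of sites.

\subsection{Pieces}

\begin{lemma}\label{pieces}
One can cut $X$ at a locally finite set of interior points of edges into trees of diameter at most $1$, so that simple paths of length at most $1$ meet a bounded number of these trees.
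\end{lemma}

\begin{proof}
Finite or infinite weighted planar graphs have Assouad--Nagata dimension at most $2$ (\cite{Bo}, extending \cite{JL}). Applied to fine subdivisions of $X$, this gives a constant $C\ge1$ with the following property. For every $s>0$, $X$ has a cover by sets of diameter at most $Cs$, no more than three of which meet any set of diameter at most $s$.

Take $Cs=1/2$. Balls of radius $1$ are trees, by Condition \ref{rivin}. For each member $U$ of the cover choose a generic point $o_U$ within $s/4$ of $U$. Cut at the points within $s/4$ of $U$ whose distance from $o_U$ is a multiple of $s/10$.

On a simple path in the unit ball about $o_U$, the distance from $o_U$ has at most two intervals of monotonicity. So every simple path of length $s/4$ is cut, by the member containing its initial point. It comes within $s/4$ of at most three members, and each of these cuts it at most six times.
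\end{proof}

Such decompositions are close to the scattering partitions of \cite{Fi}. Fix one, and call its closed trees \emph{pieces}. A piece is \emph{finite} if it has finitely many nodes. In a realization, let $s_i$ and $\sigma_i$ be the Euclidean and spherical diameters of the sites of piece $i$. In a filling, let $\sigma_i$ be the largest spherical diameter of the sites of a simple path lying in both that piece and $Y$.

\begin{lemma}\label{area}
There is a constant $C$, depending only on the decomposition, such that $\sum\sigma_i^2\le C$ in each of the three connected cases of Lemma \ref{Z}. In a discrete realization, the pieces with a site in $B(0,s)$ satisfy $\sum\min(s_i,s)^2\le Cs^2$.
\end{lemma}

\begin{proof}
Suppose that for each $i$ we are given a simple path in piece $i$ (and in $Y$, for a filling), a site $v_i$ of it, and a length $\ell_i$ at most the diameter of its sites. We find disks $B_i\subset B(v_i,\ell_i)$ of radius $\kappa\ell_i$ with bounded overlap, where $\kappa>0$ is absolute. Both assertions then follow by comparing areas. For the first, take $v_i$ nearest to $0$, and let $\ell_i$ be the smaller of the diameter and $1+|v_i|$. For the second, take $v_i\in B(0,s)$ and $\ell_i=\min(s_i,s)/3$.

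Apply Lemma \ref{lune}(c) to a subpath from $v_i$ to the first point having a site at distance at least $\ell_i/2$ from $v_i$. We get a point $x_i$ with sites $w_i,w_i'$ such that $|w_i-v_i|\le\ell_i/2$ and $|w_i-w_i'|\ge8\kappa\ell_i$. Inscribe in $D_{x_i}$ a disk of radius $2\kappa\ell_i$ tangent at $w_i$, and let $B_i$ be the concentric disk of half that radius. For $z\in B_i$, the site $w_i$ is not interior to the convex hull of $w_i'$ and $B(z,\kappa\ell_i)$. Hence the angle $w_izw_i'$ is at least an absolute constant $\kappa'>0$.

Let $z$ lie in finitely many of the $B_i$. Divide the directions at $z$ into sectors of angle less than $\kappa'/4$. It suffices to bound the number of $i$ for which $w_i$ and $w_i'$ lie in two given sectors. For distinct $x_i$, the broken lines $w_ic_{x_i}w_i'$ give disjoint crosscuts of the convex set $Q$. The normals to $\partial Q$ at their ends point along $w_i-z$ and $w_i'-z$. So these crosscuts join the same two disjoint arcs of $\partial Q$, and are linearly ordered. A simple path in $Z(z)$ from the first to the last passes through all the $x_i$. Its length is at most $2\pi$, so it meets boundedly many pieces.
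\end{proof}

\section{Necessary conditions on dihedral angles}\label{nec}

A \emph{short end} is a class of rays of finite length, two rays being equivalent if they share a tail. Inequivalent ones have disjoint tails, by Condition \ref{rivin}.

\begin{condition}\label{ends}
Every doubly infinite simple path in $X$ is longer than $\pi$, and there are at most two short ends.
\end{condition}

\begin{condition}\label{parab}
For all square-summable weights $m_i\ge0$ on the finite pieces, every finite set of sites is surrounded by a cycle such that the finite pieces it meets have total weight less than $1$.
\end{condition}

Condition \ref{ends} is automatic if $X$ is complete. Condition \ref{parab} is modelled on the vertex extremal length criterion of \cite{HS}, with pieces in place of vertices.

\begin{theorem}\label{main}
The pair $(T,\Delta)$ has a discrete realization if and only if Conditions \ref{rivin}, \ref{ends} and \ref{parab} hold. This realization is unique up to similarity.
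\end{theorem}

In particular, given the other two conditions, Condition \ref{parab} does not depend on the choice of pieces.

\begin{proof}[Proof of necessity]
Along a ray of finite length, $a$ has a limit by Lemma \ref{lune}(a). The limit is $\pi$, since otherwise Lemma \ref{lune}(b) would confine infinitely many sites to a bounded lune. So along a doubly infinite path of finite length, $a$ goes from $0$ to $\pi$. As $a-t$ drops at nodes, the length exceeds $\pi$.

At a node, the direction of motion of $c_x$ changes by at most the drop of $a$. Along a ray of finite length these drops are summable, so the direction tends to a unit vector $n$. By \eqref{ode}, $|dc|/dr\to1$. Hence $r\to\infty$ and $c_x=(n+o(1))r_x$. The disks of the ray therefore cover all distant points of any sector about $n$ of half-angle less than $\pi/2$.

Given three short ends, their curves of centers cut a neighborhood of infinity into three regions. One of these has asymptotic angle at most $2\pi/3$, so its distant part is covered by empty disks. But it contains infinitely many sites, as the Voronoi cells are compact. This contradiction proves Condition \ref{ends}.

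For large $\rho$, the edges joining sites in $B(0,\rho)$ to the other sites are dual to a set containing a cycle around any given finite set. Every piece on this cycle has sites on both sides of $|z|=\rho$. Average over $\rho\in[s,2s]$. The mean weight is at most $\sum m_i\min(1,s_i/s)$, summed over the finite pieces with a site in $B(0,2s)$ and a site outside $B(0,s)$. By Lemma \ref{area}, this is at most a constant times $(\sum m_i^2)^{1/2}$ over the same pieces. That tends to $0$ as $s\to\infty$.
\end{proof}

\section{The finite problem}\label{finite}

\begin{lemma}\label{collapse}
Suppose that, in a sequence of fillings, a fixed finite set $U$ of sites converges to a point. For fixed $\varepsilon>0$, the points of $\bigcup_{v\in U}\partial v^*$ with $r_x\ge\varepsilon$ have total length at most $2\pi+o(1)$.
\end{lemma}

\begin{proof}
If $v$ and $w$ both carry empty disks of radius $\varepsilon$ in the same direction, that direction is within $O(|v-w|/\varepsilon)$ of a perpendicular to $v-w$.
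\end{proof}

\begin{theorem}\label{fill}
Every bounded smooth Jordan domain has a filling by $N$. The position of one site $v_0$, and the direction from it to $c_{x_0}$ for one $x_0\in\partial v_0^*$, can be prescribed.
\end{theorem}

\begin{proof}
Let $B$ be the set of nodes of $Y$ on $\partial N$.

\emph{The unit disk.} This step is the standard construction of hyperbolic circle patterns; compare \cite{Th,BS,GYZ}. Assign hyperbolic radii $R_f\in(0,\infty]$ to the nodes of $Y$. An edge $fg$ determines a hyperbolic kite with sides $R_f,R_g$ and angle $\theta(e)$ at its two sites. Its half-angle at $f$ decreases in $R_f$, increases in $R_g$, and vanishes for $R_f=\infty$. The two half-angles add up to $\Delta(e)$ minus half the area, which decreases in both radii.

Fix the radii on $B$. We want the half-angles to add up to $\pi$ at each interior node. Summing over the set where one solution exceeds another shows that a solution is unique, and monotone in the boundary radii. For existence, take the infimum of the assignments with all sums at most $\pi$. This class is nonempty and closed under minima, so the infimum is a solution unless it vanishes on a nonempty set $S$. In that case $\sum_{e\in E(S)}\Delta(e)\le\pi|S|$, where $E(S)$ is the set of edges of the faces in $S$.

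This contradicts positivity of the excess \cite{R03}. Indeed, for a connected complex with faces $S$,
$$\sum_{e\in E(S)}\Delta(e)-\pi|S|=\tfrac12\sum_v\delta_v-\pi\chi,$$
where $v$ runs over its sites and $\delta_v$ is the sum of $\theta$ over the edges at $v$ outside $E(S)$. Here $\chi\le1$, and $\sum\delta_v>2\pi$ by Condition \ref{rivin}. So the solution exists. By uniqueness and monotonicity, it depends continuously on boundary radii in $[1,\infty]$.

Take $R=\infty$ on $B$, glue the kites, and insert an ideal sector for each remaining arc of each $\partial v^*$. The result is a complete simply connected hyperbolic surface, hence the Poincar\'e disk. It is tiled by convex cells about the sites, and adjacent sites are mirror images in the common wall. So the cells are Voronoi cells, and we have a filling.

\emph{General domains.} Join the unit disk to $\Omega$ by a smooth family $\Omega_\tau$ carrying the normalization. Let $M$ be the set of Euclidean radii on the nodes of $Y$ whose kites close up at all interior nodes. The angle $\varphi(f,e)$ has positive derivative in $r_g/r_f$. By the implicit function theorem and the maximum principle, the radii on $B$ identify $M$ with an open set in $\mathbf R^B$. Develop each point of $M$ into the plane with the given normalization, and put
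$$G_\tau=\big(\dist(c_f,\C\setminus\Omega_\tau)-r_f\big)_{f\in B}.$$
Fillings are zeros of $G$. It suffices to show that they form a compact, relatively open subset of the zero set in $[0,1]\times M$, of nonzero degree at $\tau=0$.

Near the unique filling of the unit disk, the components of $G_0$ are positive multiples of $k_f-1$, where $k_f$ is the hyperbolic curvature of $\partial D_f$. By the first step, $(k_f-1)_{f\in B}$ has an isolated zero there, and takes each small value with positive coordinates exactly once nearby. So the degree is $\pm1$.

For compactness, take a sequence of fillings whose sites converge. Let $U$ be a maximal connected set of sites with a common limit. If the limit is on $\partial\Omega_\tau$, then $v_0\notin U$, so some edge joins $U$ to another site. Its disks have radii bounded below, so their directions all tend to the inner normal. This contradicts $\theta>0$. Thus the limit is interior, and the radii are bounded below on the outer boundary cycle of $\bigcup_{v\in U}v^*$. Lemma \ref{collapse} and Condition \ref{rivin} give $|U|=1$. So all radii are bounded below, all sites have distinct limits, and the limit is a filling.

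For openness, consider a zero of $G$ near a filling. By Lemma \ref{own}, its disks $D_x$, $x\in Y$, are empty and lie in the domain. We must show that the maximal disk at $v$, in a direction belonging to $\partial N\setminus B$, meets no other site $w$. Suppose this fails for zeros tending to the filling. By Lemma \ref{own}, the direction tends to a node $f\in B$ having $v$ and $w$ as sites. The maximal disk differs from $D_f$, so it contains an open arc of $\partial D_f$ between $v$ and $w$. That arc is free of sites and contact points, so it belongs to an edge of $Y$. The direction then lies on that edge, a contradiction.
\end{proof}

\section{Sufficiency of the conditions}\label{suff}

Fix disks $N_n$ exhausting the plane.

\begin{lemma}\label{corner}
In a filling, suppose that $\partial D_x$ and $\partial D_y$ cross at $q$ and $q'$, their inner normals making an angle $\alpha<\pi$. Let $v,w\ne q'$ be sites of $x,y$ respectively. Send $q'$ to infinity. If the triangle $vqw$ then lies in the image of $\Omega$, the distance from $x$ to $y$ in $X$ is at most $\alpha$.
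\end{lemma}

\begin{proof}
The two disks become half-planes, and the sites lie in the complementary wedge. Roll a half-plane from $D_x$ to $D_y$ along the convex hull of the sites in the triangle. It stays empty and inside $\Omega$. Turning about a site $u$ corresponds to an arc of $\partial u^*$ of the same length. By Lemma \ref{own}, consecutive arcs meet.
\end{proof}

\begin{lemma}\label{limit}
Let $P_n$ be fillings of $\Omega_n$ by $N_n$. Assume that $X$ is complete, or that the $\Omega_n$ are round and Condition \ref{ends} holds. Then, after similarities, a subsequence converges to a realization, and this realization has $\sum\sigma_i^2<\infty$.
\end{lemma}

\begin{proof}
We claim that any two adjacent edges have bounded ratio of lengths. If not, normalize so that one has length $1$ and the other tends to $0\in\C$. Pass to a subsequence along which all sites converge on the sphere. Let $U$ be the component of the set of sites tending to $0$ which contains the short edge.

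Every site lies in the convex hull of its neighbors, so the components of the complement of $U$ are infinite. Therefore the boundary of $\bigcup_{v\in U}v^*$ contains a curve $\gamma$ which is either a cycle around $U$ or a doubly infinite simple path. Radii are bounded below on each finite part of $\gamma$, so its length $L$ is at most $2\pi$ by Lemma \ref{collapse}. This excludes a cycle, and proves the claim if $X$ is complete.

Otherwise $\pi<L\le2\pi$. Choose $x,y\in\gamma$ bounding a subpath of length $L'$ close to $L$. Their disks tend to disks or half-planes through $0$ whose normals make the angle $2\pi-L'$. As $\Omega_n$ is round and contains both, its boundary stays away from $0$. By Lemma \ref{corner}, $x$ and $y$ are within $2\pi-L'$ in $X$. Adding the tails of $\gamma$ gives a doubly infinite path shorter than $\pi$, which is excluded. The claim follows.

The angles $\varphi(f,e)<\Delta(e)$ add up to $\pi$ at $f$, so $r_f$ is comparable to the edges of $f$. Thus a subsequence converges, with nondegenerate faces and empty disks. The disks at a site cover a fixed punctured neighborhood of it, so distinct sites have distinct limits. The last assertion follows from Lemma \ref{area} and Fatou's lemma.
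\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Take a limit of fillings of round disks. Let $K$ be the set of accumulation points of its sites on the sphere. It misses every closed disk $\overline{D_f}$. We show that $K$ is a single point; sending that point to infinity finishes the proof.

An infinite piece contains a ray, its \emph{spine}. By Condition \ref{ends}, the spine is unique up to tails, and there are at most two infinite pieces. Choose a node on a spine, and send to infinity one of its sites which is not on the outgoing edge. From there on $a\le1$, so the radii decrease. The arcs discarded at later nodes, as in Lemma \ref{lune}(a), thus have finite total length. So the sites on the left of the spine converge to a point $p$, and those on the right to a point $q$. By Lemma \ref{lune}(b), the sites of the left and right branches of the piece converge to $p$ and $q$ as well. If $p\ne q$, the disks of the spine converge to an empty disk through $p$ and $q$.

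By Condition \ref{parab}, there are cycles $\Gamma_k$, surrounding larger and larger sets, whose finite pieces have $\sum\sigma_i\to0$. Suppose first that $p=q$ for every infinite piece. Then the sites of $\Gamma_k$ have spherical diameter tending to $0$. Send a fixed site to infinity. The faces on $\Gamma_k$ then form a ring, of diameter tending to $0$, which separates infinity from all but finitely many sites. So $K$ is a point.

Suppose now that $p\ne q$ for some spine. Each $\Gamma_k$ contains an arc which leaves this spine on the left and first returns to it on the right. Its sites go from near $p$ to near $q$. The finite pieces and the side branches account for a displacement tending to $0$. So there is a second spine with the same pair $\{p,q\}$.

The two limit disks are not complementary, since the sites do not lie on a circle. Hence, for $x,y$ far along the two spines, $\partial D_x$ and $\partial D_y$ cross near $p$ and $q$ at an angle bounded away from $\pi$. This holds even if the limit disks coincide, because each circle has sites near both $p$ and $q$ on its arc outside the other disk.

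A subsequence of the rescaled round domains tends to a disk, a half-plane or the plane. This limit properly contains the limit disks, so it contains $p$ or $q$. Apply Lemma \ref{corner} there. The distance from $x$ to $y$ in $X$ is at most a constant less than $\pi$. Adding the tails of the spines contradicts Condition \ref{ends}.
\end{proof}

\section{Uniqueness: a network flow argument}\label{uniq}

Consider two discrete realizations, the second marked by primes. As in \cite{He,Bu}, we study the logarithm of the ratio of the radii. We do not try to bound it; we bound the flow that it drives.

Fix a site $v_0$ and apply $z\mapsto1/(z-v_0)$ in each realization. The disks at $v_0$ become half-planes, whose complement is a convex polygon $H$ with $0$ in its interior. The sites accumulate only at $0$. The faces not containing $v_0$ tile $H\setminus\{0\}$, and we work on the connected subgraph of $X$ which they span. There the radii are bounded, the kites have finite total area, and $r_x<|c_x|$. The same holds for $H'$.

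Put $j(f,e)=\varphi'(f,e)-\varphi(f,e)$. This is antisymmetric across edges and sums to $0$ at each node. It vanishes on $\partial H$, where $\varphi=\varphi'=\Delta$. Thus $j$ is a flow. If $j=0$, the two pictures differ by a similarity fixing $0$, and so the original realizations are similar.

Direct each edge with nonzero flow so that $j>0$. Then $a'=a+j$, and by \eqref{ode} the function $u=\log(r'/r)$ satisfies
\begin{equation}\label{du}
du=\frac{\sin j\,dt}{\sin a\,\sin a'}>0 .
\end{equation}

Let $F:H\to H'$ be a homeomorphism which fixes $0$, matches the faces, and is affine on edges. The quotient $(F(z)-F(w))/(z-w)$ has a continuous symmetric argument $A(z,w)$, because $F$ preserves orientation and $H$ is convex. Since $j$ is a flow, there is a function $\psi$ on the sites with
$$\psi_w-\psi_v=2j(f,e)\qquad\text{when $e$ runs from $v$ to $w$ counterclockwise around $f$.}$$
The exterior angle of $f$ between consecutive edges is the sum of their angles $\varphi$. So the constant in $\psi$ can be chosen to make
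\begin{equation}\label{edge}
A(v,w)=\tfrac12(\psi_v+\psi_w)\qquad\text{for every edge }vw.
\end{equation}
It follows that the directions from $v$ to the centers of its disks are all turned by $\psi_v$.

\begin{lemma}\label{angle}
Let $z\in H$. The flow into a finite connected set of nodes of $Z(z)$ is at most $2\pi$. If $v,w$ are sites of $Z(z)$, and $\omega\in(0,2\pi)$ is the counterclockwise angle from $v$ to $w$ at $z$, then $\psi_v-\psi_w\le2\omega$.
\end{lemma}

\begin{proof}
Glue finitely many faces of $Z(z)$ along a tree to form a polygon. For a side $e$, let $\omega_e\in(0,2\pi)$ be the angle at $z$ subtended by the arc it cuts off. These angles add up to $2\pi$ for one face, and so do the two angles of a glued edge. Hence $\sum\omega_e=2\pi$ over the sides. Also $\varphi(f,e)\le\omega_e$, as $z\in D_f$. Both assertions follow from $-j(f,e)\le\varphi(f,e)$ and the connectedness of $Z(z)$.
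\end{proof}

A \emph{level} is a real number which is not the value of $u$ at a node.

\begin{lemma}\label{flux}
The total flow across any level of $u$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
Take finitely many edges crossing the level, with total flow $J$. Continue from them at random, choosing outgoing edges in proportion to their flow. Since $u$ increases along the flow, we get a measure $\mu$ of mass $J$ on rays, such that the rays through any edge have measure at most its flow.

We have $\sin a'/\sin j\le1+2\sin a/j$. For $j\le\pi/2$ this follows from $\sin a'\le\sin a+\sin j$, and otherwise $\sin a'\le\sin j$. By \eqref{ode} and \eqref{du}, $|dc|\le r\,du+2r\sin a\,du/j$. Considering the larger of the two terms gives
\begin{equation}\label{len}
|dc|\le2r\,du+2\sqrt{du\cdot r^2dt/j}.
\end{equation}

The $\mu$-integral of $\int r'^2dt/j$ is at most the area of the primed kites. So $\int r'^2dt/j$ is finite on almost every ray. Substitute $r=e^{-u}r'$ in \eqref{len} and use Cauchy--Schwarz. On such a ray, the centers travel a distance $O(e^{-u(x)})$ after $x$. They therefore converge, and if the limit is $0$ then $u\le\log(1/|c|)+O(1)$.

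Call a ray \emph{fast at $s$} if it reaches $|c|=s$, and $u$ gains at least $2$ between its first visits to $|c|=2s$ and to $|c|=s$. Otherwise call it \emph{slow}. Since $\log2<1$, almost every ray is slow at $2^{-k}$ for a set of $k$ of lower density at least $1/2$. By Fatou's lemma, it suffices to bound the measure of the rays slow at a given small $s$ by an absolute constant.

A disk of radius at least $s/100$ which meets $B(0,3s)$ contains a point of a net of bounded size. By Lemma \ref{angle}, the rays passing through such disks have bounded measure. Every other ray reaches $|c|=s$, since its sites tend to $0$. If it is slow, it crosses $s\le|c|\le2s$ with $r<s/100$ and with a gain less than $2$. By \eqref{len}, $\int r^2dt/j\ge s^2/10$ on this crossing. The parts of kites involved lie in $B(0,4s)$. So these rays have measure at most $160\pi$.
\end{proof}

Suppose from now on that some edge $e_0$ has flow $j_0>0$. The symbol $o$ refers to a parameter $\lambda\to0$.

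\begin{lemma}\label{walls}
There are points $x_\pm$, with sites $v_\pm$, such that:
\begin{enumerate}
\item[(a)] $\psi_{v_+}-\psi_{v_-}\ge2j_0$;
\item[(b)] the disks of $x_\pm$ have radius at least $\kappa\lambda$ in both pictures, for a fixed $\kappa>0$;
\item[(c)] there are disjoint simple edge paths from $v_\pm$ to $0$ which stay within $o(\lambda)$ of $0$ in both pictures and have $\sum j=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the range of $u$ on the dual of $e_0$. For a level $h\in I$, take the edges of $T$ whose duals cross $h$, directed so that $\psi$ increases. Contract $\partial H$, on which $\psi$ is constant, to one site. Incoming and outgoing edges then alternate at every site. So $e_0$ extends to a doubly infinite directed path $\Gamma$. It is simple, its ends tend to $0$, and $\sum_\Gamma j<\infty$ by Lemma \ref{flux}. Attach to each of its edges the point of the dual edge where $u=h$.

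By Lemma \ref{flux}, $\int_{u\in I}j\,du$ is finite. So its part $\mathcal E$ over $R=\{u\in I,\ |c|\le2\lambda\}$ is $o(1)$. On $R$ the radii $r$ and $r'$ are comparable, and $|\sin a-\sin a'|\le j$. Hence
$$|e|+|e'|\le Cr\big(\sqrt{\sin a\sin a'}+j\big).$$
By \eqref{du} and Cauchy--Schwarz,
$$\int_R(|e|+|e'|)\,du\le C\Big(\int_Rr^2dt\Big)^{1/2}\mathcal E^{1/2}+2C\lambda\mathcal E=o(\lambda).$$
We may therefore choose $h$ so that the edges of $\Gamma$ with $|c|\le2\lambda$ have total length $o(\lambda)$ in both pictures, and total flow $o(1)$.

For small $\lambda$, the point attached to $e_0$ has $|c|>2\lambda$. Let $x_+$ be the last attached point on $\Gamma$ with $|c|>2\lambda$. If there is no last one, take one so far along that the rest of $\Gamma$ satisfies (c). Let $v_+$ be the head of its edge. Define $x_-$ and $v_-$ in the same way, going backwards. Then (a) and (c) hold. Part (b) follows from $r\ge|c|-|v_\pm|$ and $r'=e^hr$.
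\end{proof}

Let $b_\pm\in(-\pi,\pi)$ be the angle from the outer normal of $D_{x_\pm}$ at $v_\pm$ to the vector $v_\mp-v_\pm$. The disks are empty and much larger than $|v_+-v_-|$, so $|b_\pm|\le\pi/2+o(1)$. The same holds for $b'_\pm$. The next formula is obvious modulo $2\pi$, but we need it exactly.

\begin{lemma}\label{lift}
For small $\lambda$ and either sign, $A(v_+,v_-)=\psi_{v_\pm}+b'_\pm-b_\pm$.
\end{lemma}

\begin{proof}
By symmetry consider $v=v_+$. Let $w$ move along the paths of Lemma \ref{walls}(c), from $v$ through $0$ to $v_-$. Define $b(w)$ and $b'(w)$ like $b_+$ and $b_+'$, with $w$ in place of $v_-$. Then
$$k(w)=A(v,w)-\psi_v-b'(w)+b(w)\in2\pi\mathbf Z.$$
At a site, $|b'-b|\le\pi+o(1)$. So $k=0$ at any site where $A(v,w)=\psi_v+o(1)$. By \eqref{edge}, this applies to the first site after $v$. The value of $k$ can change only on an edge $e$ which crosses the inner normal at $v$ in one of the pictures, say the first. Only finitely many edges do, since $0$ is not on either normal. It remains to show that $A(v,w)=\psi_v+o(1)$ at both ends of such an edge.

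Let $z$ lie on the inner normal at distance $\kappa\lambda$ from $v$. Let $f$ be a face crossed by $[v,z]$. The power with respect to $D_f$ minus the power with respect to $D_{x_+}$ is an affine function, nonnegative at $v$ and nonpositive on $f$. So it is nonpositive at $z$, and $z\in D_f$.

Glue the faces crossed between $v$ and $e$ into a polygon, as in Lemma \ref{angle}. Its side $e$ has $\omega_e=2\pi-o(1)$, so its other sides have $\sum\varphi=o(1)$. In both pictures
$$\sum_{\rm sides}\varphi=\pi+\sum_{\rm diagonals}\theta .$$
Hence the diagonals have $\sum\theta=o(1)$. As the flow across $e$ is $o(1)$, the other sides also have $\sum\varphi'=o(1)$.

The exterior angle of the polygon at a vertex is the sum of $\varphi$ over its two sides, minus the sum of $\theta$ over its diagonals. So in each picture the sides other than $e$ have the same direction up to $o(1)$. Their flow is $o(1)$. Moving $w$ along them from $v$ to either end of $e$, and using \eqref{edge} on the first side, we get $A(v,w)=\psi_v+o(1)$.
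\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{main}]
Put $\beta=b_+-b_-$ and $\beta'=b'_+-b'_-$. By Lemmas \ref{walls} and \ref{lift},
$$\beta-\beta'=\psi_{v_+}-\psi_{v_-}\ge2j_0 .$$
Exchanging the two pictures and the two signs if necessary, we may assume $\beta\ge j_0$.

Rotate so that $v_--v_+>0$. The inner normals at $v_+$ and $v_-$ then have arguments $\pi-b_+$ and $-b_-$. The direction $\zeta=(\pi-b_+-b_-)/2$ makes the angle $|\pi-\beta|/2$ with each, and this is bounded away from $\pi/2$. So $z=v_++\varepsilon\lambda e^{i\zeta}$ lies in both disks, for a small fixed $\varepsilon$.

Moreover $\beta/2-o(1)\le\zeta\le\pi-\beta/2+o(1)$, so $z$ lies above the line $v_+v_-$. The counterclockwise angle from $v_+$ to $v_-$ at $z$ is therefore $o(1)$. By Lemma \ref{angle}, $\psi_{v_+}-\psi_{v_-}\le o(1)$. This contradicts Lemma \ref{walls}(a), so $j=0$.
\end{proof}

\section{Tessellations of simply connected domains}\label{dom}

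Rivin's conjecture \cite[section 6.1]{R03} has two parts. If some proper simply connected subdomain of $\C$ supports a realization, then every such domain $\Omega$ should support one. That realization should be unique up to the M\"obius transformations preserving $\Omega$. The proof below adapts the length--area method of \cite{HS}.

\begin{theorem}\label{domains}
Suppose that $X$ is complete and Condition \ref{rivin} holds.
\begin{enumerate}
\item[(a)] If Condition \ref{parab} holds, there is exactly one realization up to similarity, and its support is $\C$.
\item[(b)] If it fails, no realization has support $\C$, and every simply connected domain $\Omega\subsetneq\C$ is the support of a realization. The position of a site $v_0\in\Omega$, and the direction from it to one $c_{x_0}$, can be prescribed.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{kernel}
Let $X$ be complete, and let fillings $P_n$ of $\Omega_n$ by $N_n$ converge to a realization $P$. If $p\in\C$ is on the boundary of the support of $P$, no disk about $p$ lies in infinitely many $\Omega_n$.
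\end{lemma}

\begin{proof}
Suppose that $B(p,4\delta)\subset\Omega_n$ for all $n$, with $\delta$ small. Choose finitely many points $z_l$ such that every disk of diameter at least $\delta$ which meets $B(p,3\delta)$ contains one of them.

Consider the set $Z(z_l)$ of $P_n$, for those $n$ for which it meets $\partial N_n$. By Lemma \ref{Z} it leaves every bounded part of $X$, and any two of its points are joined through boundedly many pieces. Since $\sigma_i\to0$ in $P$, we may assume that the positions in $P$ of its sites tend to a single point $q_l$.

For almost every $\rho\in(\delta,2\delta)$, the circle $|z-p|=\rho$ avoids the sites of $P$ and the points $q_l$. It meets both the support and its complement, the latter being connected on the sphere. Follow it until it leaves the support. The edges crossed give an unbounded walk $\gamma_\rho$ in $X$. Edges meeting $B(p,2\delta)$ have bounded length, so the set of $\rho$ for which $\gamma_\rho$ meets piece $i$ has measure at most $C\sigma_i$.

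Let $\sigma_i^n$ refer to $P_n$. By Lemma \ref{area} and Cauchy--Schwarz,
$$\int_\delta^{2\delta}\sum_{i>m,\ \gamma_\rho\text{ meets }i}\sigma_i^n\,d\rho\le C\Big(\sum_{i>m}\sigma_i^2\Big)^{1/2}.$$
So for any $\varepsilon>0$ there are $m$ and one such $\rho$ for which the integrand is below $\varepsilon$ for infinitely many $n$.

Choose a point of $\gamma_\rho$ beyond which only pieces $i>m$ are met, with sites close to the circle. These pieces contain a path from that point to $\partial N_n$ which uses each piece in a single segment. Stop it at its first point $x_n\in\partial N_n$. If $\varepsilon$ is small and $n$ is large, its sites in $P_n$ lie in $B(p,3\delta)$.

The disk $D_{x_n}$ of $P_n$ touches $\partial\Omega_n$, so it contains some $z_l$. Hence, along a subsequence, the sites in $P$ of the piece containing $x_n$ tend to $q_l$. That piece has an edge meeting the circle, so $|q_l-p|=\rho$. This was excluded.
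\end{proof}

\begin{proof}[Proof of Theorem \ref{domains}]
(a) Theorem \ref{main} gives a realization. Every realization has $\sum\sigma_i^2<\infty$ by Lemma \ref{area}, and all pieces are finite. As in section \ref{suff}, its sites accumulate at just one point of the sphere. The support is simply connected and its boundary consists of accumulation points. So the support is $\C$, the realization is discrete, and Theorem \ref{main} gives uniqueness.

(b) The first assertion follows from Theorem \ref{main}. Exhaust $\Omega$ by smooth Jordan domains and fill them by Theorem \ref{fill}, with the prescribed normalization. By Lemma \ref{limit}, a subsequence converges after dilations about $v_0$.

If the dilation factors were unbounded, Lemma \ref{kernel} would give a realization with support $\C$. They cannot approach $0$, since $\Omega\ne\C$. So a subsequence converges without dilation. The disks of the limit lie in $\Omega$, and so does the support. By Lemma \ref{kernel}, the support has no boundary point in $\Omega$, so it equals $\Omega$.
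\end{proof}

\subsection{Corollaries and examples}

\begin{corollary}
In case (b), the realization supported on $\Omega$ is unique up to the M\"obius transformations preserving $\Omega$ if and only if $\Omega$ is a disk or a half-plane.
\end{corollary}

\begin{proof}
The disks lie in the support and are locally finite there, by the proof of Lemma \ref{Z} and the remark after it. So the kites form a locally finite tiling of the support. B\"ucking \cite[Theorem 1.1]{Bu} proved that two such patterns in the unit disk, with the same combinatorics and angles, differ by a hyperbolic isometry.

Conversely, assume uniqueness, and vary the prescribed direction at $v_0$. Then $\Omega$ is invariant under a circle of M\"obius transformations fixing $v_0$, so it is round.
\end{proof}

\begin{example}[The existence part of the conjecture fails without completeness]\label{ex1}
Take the sites $(1-2^{-k})\xi$, where $k\ge1$ and $\xi^3=1$. The faces are the central triangle and the isosceles trapezoids between consecutive triangles. (A picture of this kind is used for another purpose in \cite{LLRZ}.)

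The circle of a trapezoid meets two of the three rays from $0$ only at its four sites. It does not enclose $0$, so it misses the third ray. We thus have a realization, supported on an open triangle. In any realization of the same $T$, the support is an increasing union of triangles. It is therefore never a disk.
\end{example}

\begin{example}[Condition \ref{rivin} does not imply that a realization exists]\label{ex2}
Let $T$ consist of nested quadrilaterals, numbered by $k\ge1$, with corresponding corners joined by radial edges. Put $\theta=5\pi/6$ on the radial edges, and $\theta=\pi/2^{k+1}$ on the top and bottom of the $k$th quadrilateral. On its left and right sides put $\theta=11\pi/12$ if $k=1$, and $\theta=\pi/3-\pi/2^{k+1}$ otherwise. The sum at every site is $2\pi$.

Let $U$ be a finite connected set of at least two sites. If three or more radial edges leave $U$, its cut has weight at least $5\pi/2$. Otherwise there are two cases. If $U$ is an interval in one radial line, the weight is $2\pi+(|U|-1)\pi/3$. If $U$ consists of initial intervals of two adjacent lines, the weight is at least $5\pi/3+\pi/2$. So Condition \ref{rivin} holds.

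Suppose there is a realization. The rays from the central face across the top edges and across the bottom edges each have length $\pi/2$. By Lemma \ref{lune}(b), the top sites and the bottom sites lie in two disjoint closed lunes. So the disks along the ray across the left edges have spherical area bounded below. That ray has infinite length. But by Lemma \ref{Z}, the spherical area of $D_x$ is integrable over $X$, a contradiction.
\end{example}

\noindent\textit{Remark.} We have not decided whether the normalization in Theorem \ref{domains}(b) determines the realization when $\Omega$ is not round. Cone angles other than $2\pi$ are also not treated here.

\begin{thebibliography}{99}

\bibitem{BS} A.~I.~Bobenko and B.~A.~Springborn. \textit{Variational principles for circle patterns and Koebe's theorem}, Trans. Amer. Math. Soc. \textbf{356} (2004), 659--689.

\bibitem{Bo} M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H.~Liu, F.~Pirot and A.~Scott. \textit{Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces}, J. Eur. Math. Soc. \textbf{26} (2024); arXiv:2012.02435.

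\bibitem{Bu} U.~B\"ucking. \textit{On rigidity and convergence of circle patterns}, Discrete Comput. Geom. \textbf{61} (2019); arXiv:1605.01176.

\bibitem{Fi} A.~Filtser. \textit{Scattering and sparse partitions, and their applications}, Proceedings of ICALP 2020.

\bibitem{GHYZ} H.~Ge, B.~Hua, H.~Yu and P.~Zhou. \textit{Characterization of infinite ideal polyhedra in hyperbolic 3-space via combinatorial Ricci flow}, arXiv:2506.05036.

\bibitem{GYZ} H.~Ge, H.~Yu and P.~Zhou. \textit{Infinite ideal polyhedra in hyperbolic 3-space: existence and rigidity}, arXiv:2506.19528.

\bibitem{He} Z.-X.~He. \textit{Rigidity of infinite disk patterns}, Ann. of Math. \textbf{149} (1999), 1--33.

\bibitem{HS} Z.-X.~He and O.~Schramm. \textit{Hyperbolic and parabolic packings}, Discrete Comput. Geom. \textbf{14} (1995), 123--149.

\bibitem{JL} M.~J{\o}rgensen and U.~Lang. \textit{Geodesic spaces of low Nagata dimension}, Ann. Fenn. Math. \textbf{47} (2022), 83--88.

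\bibitem{LLR} F.~Luo, Y.~Luo and Z.~Rao. \textit{A rigidity theorem for convex sets in hyperbolic 3-space}, arXiv:2602.23558.

\bibitem{LLRZ} F.~Luo, Y.~Luo, Z.~Rao and X.~Zhao. \textit{Discrete uniformization of polyhedral surfaces}, arXiv:2608.22491.

\bibitem{R94} I.~Rivin. \textit{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. \textbf{139} (1994), 553--580.

\bibitem{R96} I.~Rivin. \textit{A characterization of ideal polyhedra in hyperbolic 3-space}, Ann. of Math. \textbf{143} (1996), 51--70.

\bibitem{R03} I.~Rivin. \textit{Combinatorial optimization in geometry}, Adv. in Appl. Math. \textbf{31} (2003), 242--271; arXiv:math/9907032.

\bibitem{Th} W.~P.~Thurston. \textit{The geometry and topology of three-manifolds}, Princeton lecture notes, Chapter 13.

\end{thebibliography}

\end{document}
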